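\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Law}{\mathcal L}
\newcommand{\Ent}{\mathrm H}

\title{Incremental Relative Entropy for Sequential Interacting Diffusions via Lindeberg Replacement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the estimate $R_i(T)\lesssim (i-1)^{-1}$ of Wang and Zhao for the incremental relative entropies of a sequential system of interacting diffusions. As in their theorem, the coefficients are only bounded and measurable, and the initial positions may be correlated. We replace the particles one at a time by independent McKean--Vlasov copies, and bound the cost of each replacement by the Cauchy--Schwarz inequality. No conditional measures, martingale concentration or exponential moment estimates are needed, and the constant is explicit and independent of the dimension. The same argument gives the $N^{-1/2}$ convergence of the empirical measure in negative Sobolev norms, with no regularity assumption on the limiting velocity field.
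\end{abstract}

\section{Introduction and main results}\label{sec:intro}

\subsection{Motivation}

A McKean--Vlasov diffusion can be approximated by particles that are generated one after another, each being driven by those already present. Let $T>0$, let $\sigma\in\R^{d\times d}$ be invertible, and let $b:[0,T]\times\R^d\to\R^d$ and $K:\R^d\times\R^d\to\R^d$ be bounded Borel functions. With the notation $(K\star\nu)(x):=\int K(x,y)\,\nu(\mathrm dy)$, the sequential system is
\begin{equation}\label{eq:seq}
\mathrm dX^i_t=\Big(b(t,X^i_t)+(K\star\mu^{i-1}_t)(X^i_t)\Big)\ud t+\sigma\ud B^i_t,
\qquad
\mu^n_t:=\frac1n\sum_{j=1}^n\delta_{X^j_t},\qquad \mu^0_t:=0 .
\end{equation}
Here the $B^i$, $i\ge1$, are independent Brownian motions, independent of the initial array $(X^i_0)_{i\ge1}$. We compare this system with a fixed solution of
\begin{equation}\label{eq:limit}
\mathrm d\bar X_t=V_t(\bar X_t)\ud t+\sigma\ud B_t,
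\qquad
V_t:=b(t,\cdot)+K\star\bar\rho_t,
\qquad
\bar\rho_t:=\Law(\bar X_t).
\end{equation}
Particle $i$ averages over $i-1$ samples, so its drift should differ from the limiting drift by $O(1/i)$ in mean square. For independent samples this is a variance computation. The difficulty is that the samples depend on each other and on the point at which their average is evaluated.

\medskip

\noindent\textbf{Relation to prior work and contribution.}
Du--Jiang--Li~\cite{DJL} obtained Wasserstein rates for sequential schemes, and Lacker--Yeung--Zhou~\cite{LYZ} treated the sequential system as an example in their entropy theory for non-exchangeable diffusions. The particle-by-particle estimate considered here is due to Wang and Zhao~\cite[Theorem~1]{WZ}. It is an input to their fluctuation theorem~\cite{WZ2}, and theirs is the only proof we know.

That proof starts from a Girsanov identity and ends with Gronwall's inequality for a maximum over the particle index. We keep these two short steps. The main work lies between them, in~\cite[Section~3.2]{WZ}. There, jointly measurable conditional laws are constructed and used to split the drift error in two. The first part is estimated by the Azuma--Hoeffding inequality under a decoupled law, followed by a Donsker--Varadhan change of measure as in~\cite{JW}. The second part is estimated by Pinsker's inequality and data processing. We replace all of this by a single application of the elementary Lemma~\ref{lem:replace}, which reduces the problem to the variance computation for independent samples.

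The ideas in that lemma have classical sources. Exchanging one variable at a time is Lindeberg's method~\cite{Lin}. Charging each coordinate the square root of its conditional entropy is the idea behind Marton's transportation inequality~\cite{Mar}, which gives the $L^1$ analogue of the lemma. The factorization $p-1=(\sqrt p+1)(\sqrt p-1)$ is the usual way to compare expectations in Hellinger distance; see~\cite[Appendix~A]{KRW}. Our contribution is to combine these into an $L^2$ estimate that handles both kinds of dependence at once.

\subsection{Main results}

Let $P^{1:i}_{[0,t]}$ and $\bar P_{[0,t]}$ be the laws of $(X^1,\dots,X^i)$ and of $\bar X$ on the time interval $[0,t]$, and let $\Ent$ denote relative entropy. Following~\cite{WZ}, define
\[
R_i(t):=\Ent\!\left(P^{1:i}_{[0,t]}\,\middle|\,P^{1:i-1}_{[0,t]}\otimes\bar P_{[0,t]}\right),
\qquad
S_N(t):=\Ent\!\left(P^{1:N}_{[0,t]}\,\middle|\,\bar P_{[0,t]}^{\otimes N}\right),
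\]
where the first factor is omitted when $i=1$. The size of the initial data and the strength of the interaction are measured by
\[
M_{0,i}:=R_1(0)\vee\max_{2\le j\le i}(j-1)R_j(0),
\qquad
\kappa:=\|\sigma^{-1}\|^2\|K\|_\infty^2 .
\]
For i.i.d.\ initial positions with law $\bar\rho_0$ we have $M_{0,i}=0$.

\begin{theorem}\label{thm:main}
Let $\sigma$ be invertible and let $b$ and $K$ be bounded and measurable. Then, for all $i\ge2$ and $t\in[0,T]$,
\[
R_i(t)\le\frac{e^{577\kappa t}}{i}\,\big(1+2M_{0,i}\big).
\]
In particular, $R_i(t)\le \frac{C_T}{i-1}(1+M_{0,i})$ with $C_T=2e^{577\kappa T}$.
\end{theorem}

The last assertion is~\cite[Theorem~1]{WZ}, with a constant that depends on neither $d$ nor $b$. We have not optimized the number $577$.

The two entropy corollaries of~\cite{WZ} follow as well. To state them together with a lower bound, set
\begin{equation}\label{eq:v}
v_t:=\iint\big|\sigma^{-1}\big(K(x,y)-(K\star\bar\rho_t)(x)\big)\big|^2\,\bar\rho_t(\mathrm dx)\,\bar\rho_t(\mathrm dy),
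\qquad
C_{\rm iid}:=\frac12\int_0^Tv_t\ud t .
\end{equation}
A variance is at most a second moment, so $v_t\le\kappa$.

\begin{corollary}\label{cor:entropy}
Under the assumptions of Theorem~\ref{thm:main}, for every $N\ge2$,
\begin{equation}\label{eq:global}
\frac{C_{\rm iid}\,\log N}{2+576\kappa T}\le S_N(T)\le e^{576\kappa T}\Big(S_N(0)+\kappa T(2+\log N)\Big).
\end{equation}
Moreover, for $1\le m\le N/2$,
\begin{equation}\label{eq:tail}
\Ent\!\left(\Law\big((X^{N-m+1},\dots,X^N)_{[0,T]}\big)\,\middle|\,\bar P_{[0,T]}^{\otimes m}\right)
\le 2e^{577\kappa T}(1+2M_{0,N})\,\frac mN .
\end{equation}
\end{corollary}

\begin{remark}[Sharpness]
Take i.i.d.\ initial positions with law $\bar\rho_0$, and suppose that $C_{\rm iid}>0$. Since $S_N=\sum_{i\le N}R_i$, the lower bound in~\eqref{eq:global} excludes $R_i(T)=o(1/i)$. In~\cite[Remark~1.2]{WZ} the lower bound is computed for an i.i.d.\ benchmark. Here it holds for the interacting system.
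\end{remark}

Our second theorem concerns the empirical measure.

\begin{theorem}\label{thm:empirical}
Under the assumptions of Theorem~\ref{thm:main}, let $\beta>d/2+1$. There is a constant $C$, depending only on $d,\beta,T,\|\sigma\|,\|\sigma^{-1}\|,\|b\|_\infty$ and $\|K\|_\infty$, such that for all $N\ge2$,
\[
\E\sup_{t\le T}\|\mu^N_t-\bar\rho_t\|_{H^{-\beta}}^2
+\E\int_0^T\|\mu^N_t-\bar\rho_t\|_{H^{-\beta+1}}^2\ud t
\le\frac{C}{N}\,(1+M_{0,N}).
\]
\end{theorem}

This contains~\cite[Theorem~2]{WZ}, where it is assumed in addition that the initial positions are i.i.d., that $\beta>d/2+2$, and that $\sup_t\|V_t\|_{W^{m,\infty}}<\infty$ for an integer $m>\beta$.

\paragraph{Proof strategy.}
By Girsanov's theorem, $R_i$ grows at a rate given by the squared $L^2$ norm of the drift error of particle $i$. We replace $X^i,X^{i-1},\dots,X^1$, in this order, by independent copies of $\bar X$. The step that replaces $X^j$ has relative entropy exactly $R_j$, and it preserves the joint law of the other coordinates. It therefore changes the $L^2$ norm by at most $\sqrt{R_j}$ times a multiple of the influence of coordinate $j$. That influence is $O(1/i)$ for $j<i$ and $O(1)$ for $j=i$. The total change is thus $O\big((\max_{j\le i}jR_j)^{1/2}\,i^{-1/2}\big)$, and Gronwall's inequality closes the estimate.

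\paragraph{Organization of the article.}
Section~\ref{sec:prelim} recalls two standard facts about entropy. Theorem~\ref{thm:main} is proved in Subsections~\ref{sub:girsanov}--\ref{sub:closure}, and Corollary~\ref{cor:entropy} in Subsection~\ref{sub:global}. Section~\ref{sec:empirical} proves Theorem~\ref{thm:empirical}. No result of~\cite{WZ} is assumed.

\section{Preliminaries}\label{sec:prelim}

\noindent\emph{Notation and conventions.}
We write $\|Z\|_2:=(\E|Z|^2)^{1/2}$ for random variables, and use the operator norm for matrices. We take $\|K\|_\infty:=\sup|K|$. The essential supremum serves equally well: the laws of $\bar X_t$ and $(X^1_t,\dots,X^i_t)$ have densities for $t>0$, so changing $K$ on a Lebesgue-null set does not affect the dynamics.

\begin{lemma}[Girsanov]\label{lem:girsanov}
Let $\Sigma\in\R^{k\times k}$ be invertible and let $u,w:[0,t]\times\R^k\to\R^k$ be bounded and Borel. Let $P$ and $Q$ be the path laws of the diffusions with diffusion matrix $\Sigma$, drifts $u$ and $w$, and initial laws $P_0$ and $Q_0$, respectively. With $Z$ the coordinate process and $\theta_s:=\Sigma^{-1}(u-w)(s,Z_s)$,
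\[
\Ent(P\mid Q)=\Ent(P_0\mid Q_0)+\frac12\,\E_P\int_0^t|\theta_s|^2\ud s .
\]
\end{lemma}

\begin{proof}
Both sides are infinite unless $P_0\ll Q_0$. In that case, Girsanov's theorem and uniqueness in law for bounded drifts~\cite[Sections~3.5 and~5.3]{KS} give $P\ll Q$ and, $P$-almost surely,
\[
\log\frac{\mathrm dP}{\mathrm dQ}=\log\frac{\mathrm dP_0}{\mathrm dQ_0}(Z_0)+\int_0^t\theta_s\cdot\mathrm dW_s+\frac12\int_0^t|\theta_s|^2\ud s,
\]
where $W$ is a Brownian motion under $P$. Take expectations, noting that $\theta$ is bounded.
\end{proof}

The second fact is that entropy dominates the squared Hellinger distance. If $P$ has density $p$ with respect to $Q$, then
\begin{equation}\label{eq:hellinger}
\int(\sqrt p-1)^2\ud Q\le\Ent(P\mid Q).
\end{equation}
Indeed, $\log x\ge1-1/x$ gives $p\log p\ge2p-2\sqrt p=(\sqrt p-1)^2+(p-1)$, and $p-1$ integrates to zero.

\section{Proof of the incremental relative entropy bound}\label{sec:main}

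\subsection{Entropy and the drift error}\label{sub:girsanov}

The drift of $X^i$ equals $V_t(X^i_t)+\Delta^i_t$, where
\[
\Delta^i_t:=(K\star\mu^{i-1}_t)(X^i_t)-(K\star\bar\rho_t)(X^i_t).
\]
The first $i-1$ equations of~\eqref{eq:seq} do not involve $X^i$. Hence $P^{1:i}_{[0,t]}$ and $P^{1:i-1}_{[0,t]}\otimes\bar P_{[0,t]}$ are laws of diffusions in $\R^{di}$ with diffusion matrix $\mathrm{diag}(\sigma,\dots,\sigma)$, whose drifts differ only by $\Delta^i$ in the last block. Lemma~\ref{lem:girsanov} gives
\begin{equation}\label{eq:identity}
R_i(t)=R_i(0)+\frac12\int_0^t\|\sigma^{-1}\Delta^i_s\|_2^2\ud s,\qquad i\ge1 .
\end{equation}
In particular $R_i$ is nondecreasing, and it is finite and continuous if $R_i(0)<\infty$.

\subsection{Replacement by independent copies}\label{sub:replace}

The following lemma does not involve the dynamics.

\begin{lemma}\label{lem:replace}
Let $\rho$ and $P$ be probability measures on measurable spaces $E$ and $E^n$, respectively. Let $P^{1:j}$ be the law of the first $j$ coordinates under $P$, and assume that
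\[
r_j:=\Ent\big(P^{1:j}\mid P^{1:j-1}\otimes\rho\big)<\infty,\qquad 1\le j\le n.
\]
Let $g:E^n\to[0,\infty)$ be bounded and measurable, and suppose that changing the $j$-th coordinate alone changes $g$ by at most $c_j$. Then
\[
\Big|\,\|g\|_{L^2(P)}-\|g\|_{L^2(\rho^{\otimes n})}\Big|\le4\sum_{j=1}^nc_j\sqrt{r_j}.
\]
\end{lemma}

\begin{proof}
Set $Q_j:=P^{1:j}\otimes\rho^{\otimes(n-j)}$ and $a_j:=\|g\|_{L^2(Q_j)}$. Since $Q_0=\rho^{\otimes n}$ and $Q_n=P$, it suffices to show that $|a_j-a_{j-1}|\le4c_j\sqrt{r_j}$ for each $j$.

The density $p$ of $P^{1:j}$ with respect to $P^{1:j-1}\otimes\rho$ is also the density of $Q_j$ with respect to $Q_{j-1}$. Thus $\Ent(Q_j\mid Q_{j-1})=r_j$. Fix a point $e\in E$ and put
\[
h(x):=\big(g(x_1,\dots,x_{j-1},e,x_{j+1},\dots,x_n)-c_j\big)^+ .
\]
Then $0\le h\le g\le h+2c_j$, so $0\le g^2-h^2\le4c_jg$. The function $h$ does not depend on $x_j$, and the remaining coordinates have law $P^{1:j-1}\otimes\rho^{\otimes(n-j)}$ under both $Q_j$ and $Q_{j-1}$. Hence $h^2$ has the same integral under the two measures. By the Cauchy--Schwarz inequality and~\eqref{eq:hellinger},
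\begin{align*}
|a_j^2-a_{j-1}^2|
&=\Big|\int(g^2-h^2)(p-1)\ud Q_{j-1}\Big|\\
&\le4c_j\int\big(g\sqrt p+g\big)\,\big|\sqrt p-1\big|\ud Q_{j-1}
\le4c_j\,(a_j+a_{j-1})\sqrt{r_j}.
\end{align*}
Divide by $a_j+a_{j-1}$; if this sum is zero there is nothing to prove.
\end{proof}

We apply the lemma to the drift error.

\begin{proposition}\label{prop:drift}
Let $i\ge2$ and $t\in[0,T]$, and assume that $R_1(0),\dots,R_i(0)$ are finite. Then
\begin{equation}\label{eq:drift}
\bigg|\,\|\sigma^{-1}\Delta^i_t\|_2-\sqrt{\frac{v_t}{i-1}}\,\bigg|
\le\varepsilon_i(t):=8\sqrt\kappa\,\bigg(\sqrt{R_i(t)}+\frac1{i-1}\sum_{j<i}\sqrt{R_j(t)}\bigg).
\end{equation}
\end{proposition}

\begin{proof}
Use Lemma~\ref{lem:replace} with $E=C([0,t];\R^d)$, $P=P^{1:i}_{[0,t]}$, $\rho=\bar P_{[0,t]}$ and
\[
g(\gamma^1,\dots,\gamma^i):=\bigg|\frac1{i-1}\sum_{j<i}\sigma^{-1}\Big(K(\gamma^i_t,\gamma^j_t)-(K\star\bar\rho_t)(\gamma^i_t)\Big)\bigg| .
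\]
Then $r_j=R_j(t)$ and $\|g\|_{L^2(P)}=\|\sigma^{-1}\Delta^i_t\|_2$. We may take $c_j=2\sqrt\kappa/(i-1)$ for $j<i$, and $c_i=2\sqrt\kappa$ because $0\le g\le2\sqrt\kappa$. Under $\rho^{\otimes i}$, the summands are independent and centered given $\gamma^i$. Therefore $\|g\|^2_{L^2(\rho^{\otimes i})}=v_t/(i-1)$.
\end{proof}

\subsection{Closure by Gronwall's inequality}\label{sub:closure}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $N\ge2$. We prove the bound for $R_N$, and may assume $M_{0,N}<\infty$. The function
\[
M(t):=\max_{1\le i\le N}iR_i(t)
\]
is then finite and continuous, and $M(0)\le2M_{0,N}$. Insert $R_j\le M/j$, $\sum_{j<i}j^{-1/2}\le2\sqrt{i-1}$ and $v_t\le\kappa$ into~\eqref{eq:drift}. For $2\le i\le N$ this gives
\[
\|\sigma^{-1}\Delta^i_t\|_2\le\sqrt{\frac{\kappa}{i-1}}\,\Big(1+24\sqrt{M(t)}\Big).
\]
Since $i\le2(i-1)$ and $(1+24x)^2\le577(1+x^2)$, we obtain
\begin{equation}\label{eq:scaled}
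\frac i2\,\|\sigma^{-1}\Delta^i_t\|_2^2\le577\kappa\,\big(1+M(t)\big).
\end{equation}
This also holds for $i=1$, because $|\sigma^{-1}\Delta^1_t|^2\le\kappa$. Multiplying~\eqref{eq:identity} by $i$ and maximizing over $i\le N$, we get
\[
M(t)\le M(0)+577\kappa\int_0^t\big(1+M(s)\big)\ud s .
\]
Gronwall's inequality now yields
\begin{equation}\label{eq:M}
NR_N(t)\le1+M(t)\le e^{577\kappa t}\,(1+2M_{0,N}),
\end{equation}
which proves the theorem.
\end{proof}

\subsection{Global entropy and tail blocks}\label{sub:global}

The upper bounds are deduced as in~\cite{WZ}. We use the chain rule for relative entropy, in the form
\[
\Ent\!\left(P^{1:N}_{[0,t]}\,\middle|\,P^{1:N-m}_{[0,t]}\otimes\bar P_{[0,t]}^{\otimes m}\right)=\sum_{i=N-m+1}^NR_i(t),
\qquad 1\le m\le N.
\]
For $m=N$ it reads $S_N=\sum_{i\le N}R_i$. We also use Hardy's inequality~\cite[Theorem~326]{HLP}, which states that $\sum_{k\le n}\big(\frac1k\sum_{j\le k}a_j\big)^2\le4\sum_{k\le n}a_k^2$ for nonnegative $a_k$.

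\begin{proof}[Proof of Corollary~\ref{cor:entropy}]
Projecting onto the last $m$ paths does not increase entropy. Thus the left side of~\eqref{eq:tail} is at most $\sum_{i>N-m}^NR_i(T)$. Each index in this sum exceeds $N/2$, so Theorem~\ref{thm:main} gives~\eqref{eq:tail}.

For~\eqref{eq:global} we may assume $S_N(0)<\infty$. By the triangle inequality in $\ell^2$ and Hardy's inequality,
\[
\sum_{i=2}^N\varepsilon_i(t)^2\le64\kappa\,(1+2)^2S_N(t)=576\kappa\,S_N(t).
\]
Squaring the two inequalities contained in~\eqref{eq:drift} gives
\[
\frac12\|\sigma^{-1}\Delta^i_t\|_2^2\le\frac\kappa{i-1}+\varepsilon_i(t)^2,
\qquad
\frac{v_t}{2(i-1)}\le\|\sigma^{-1}\Delta^i_t\|_2^2+\varepsilon_i(t)^2 .
\]
Sum over $2\le i\le N$, integrate in time, and use~\eqref{eq:identity} and $\log N\le\sum_{i=2}^N(i-1)^{-1}\le1+\log N$. The first inequality, together with $R_1(t)\le R_1(0)+\kappa t/2$, yields
\[
S_N(t)\le S_N(0)+\kappa\int_0^t\big(2+\log N+576\,S_N(s)\big)\ud s,
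\]
and Gronwall's inequality gives the upper bound. Since $S_N$ is nondecreasing, the second yields $C_{\rm iid}\log N\le(2+576\kappa T)S_N(T)$.
\end{proof}

\section{Empirical measures in negative Sobolev norms}\label{sec:empirical}

Fix $N\ge2$ with $M_{0,N}<\infty$. Put $\eta_t:=\mu^N_t-\bar\rho_t$ and $A:=(1+M(T))^{1/2}$, with $M$ as in Subsection~\ref{sub:closure}. By~\eqref{eq:M}, $A^2\le C(1+M_{0,N})$. In this section $C$ denotes constants with the dependence stated in Theorem~\ref{thm:empirical}. We use the norm $\|\eta\|^2_{H^{-s}}=\int(1+|\xi|^2)^{-s}|\hat\eta(\xi)|^2\ud\xi$, and estimate each Fourier mode separately.

\subsection{Bounded test functions}

\begin{lemma}\label{lem:lln}
For every bounded Borel function $\varphi:\R^d\to\mathbb C$ and every $t\in[0,T]$,
\[
\|\langle\eta_t,\varphi\rangle\|_2\le\frac{17A}{\sqrt N}\,\sup|\varphi| .
\]
\end{lemma}

\begin{proof}
We may assume $\sup|\varphi|=1$. Apply Lemma~\ref{lem:replace} with $P=P^{1:N}_{[0,t]}$, $\rho=\bar P_{[0,t]}$, $c_j=2/N$ and $g=\big|\frac1N\sum_j\varphi(\gamma^j_t)-\langle\bar\rho_t,\varphi\rangle\big|$. The norm of $g$ under the product law is at most $N^{-1/2}$. Since $R_j(t)\le A^2/j$, the error is at most $\frac8N\sum_{j\le N}Aj^{-1/2}\le16AN^{-1/2}$.
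\end{proof}

\subsection{Proof of Theorem~\ref{thm:empirical}}

\begin{proof}
For $\xi\in\R^d$, let $e_\xi(x):=e^{-\mathrm i\xi\cdot x}$, $z_t:=\hat\eta_t(\xi)=\langle\eta_t,e_\xi\rangle$ and $\lambda:=\frac12|\sigma^\top\xi|^2$. It\^o's formula for~\eqref{eq:seq} and~\eqref{eq:limit} gives $z_t=y_t-\lambda\int_0^tz_s\ud s$, where
\[
y_t:=z_0+\int_0^t\langle\eta_s,V_s\cdot\nabla e_\xi\rangle\ud s
+\frac1N\sum_{j=1}^N\int_0^t\nabla e_\xi(X^j_s)\cdot\big(\Delta^j_s\ud s+\sigma\ud B^j_s\big).
\]
Solving this linear equation, we find $z_t=y_t-\lambda\int_0^te^{-\lambda(t-s)}y_s\ud s$. Hence $\sup_t|z_t|\le2\sup_t|y_t|$.

We bound the $L^2$ norm of the supremum in time of each term of $y$. By Lemma~\ref{lem:lln}, the first two terms contribute at most $CA(1+|\xi|)/\sqrt N$. By~\eqref{eq:scaled} we have $\|\Delta^j_s\|_2\le CA/\sqrt j$, so the drift errors contribute at most $CA|\xi|/\sqrt N$. By Doob's inequality and the independence of the $B^j$, the martingale contributes at most $2\sqrt T\,\|\sigma\|\,|\xi|/\sqrt N$. Combining these bounds, and applying Lemma~\ref{lem:lln} directly to $e_\xi$, we obtain
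\[
\E\sup_{t\le T}|\hat\eta_t(\xi)|^2\le\frac{CA^2}{N}\,(1+|\xi|^2),
\qquad
\E\int_0^T|\hat\eta_t(\xi)|^2\ud t\le\frac{CA^2}{N}.
\]
Integrate the first bound against $(1+|\xi|^2)^{-\beta}\ud\xi$ and the second against $(1+|\xi|^2)^{1-\beta}\ud\xi$. Both integrals converge because $\beta>d/2+1$, and the theorem follows.
\end{proof}

\begin{thebibliography}{99}

\bibitem{DJL}
K.~Du, Y.~Jiang and X.~Li.
\newblock Sequential propagation of chaos.
\newblock arXiv:2301.09913, 2023.

\bibitem{HLP}
G.~H. Hardy, J.~E. Littlewood and G.~P\'olya.
\newblock \emph{Inequalities}.
\newblock Cambridge University Press, second edition, 1952.

\bibitem{JW}
P.-E. Jabin and Z.~Wang.
\newblock Quantitative estimates of propagation of chaos for stochastic systems with $W^{-1,\infty}$ kernels.
\newblock \emph{Invent. Math.}, 214:523--591, 2018.

\bibitem{KS}
I.~Karatzas and S.~E. Shreve.
\newblock \emph{Brownian Motion and Stochastic Calculus}.
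\newblock Springer, second edition, 1991.

\bibitem{KRW}
M.~A. Katsoulakis, L.~Rey-Bellet and J.~Wang.
\newblock Scalable information inequalities for uncertainty quantification.
\newblock arXiv:1605.04184, 2016.

\bibitem{LYZ}
D.~Lacker, L.~C. Yeung and F.~Zhou.
\newblock Quantitative propagation of chaos for non-exchangeable diffusions via first-passage percolation.
\newblock arXiv:2409.08882, 2024.

\bibitem{Lin}
J.~W. Lindeberg.
\newblock Eine neue Herleitung des Exponentialgesetzes in der Wahrscheinlichkeitsrechnung.
\newblock \emph{Math. Z.}, 15:211--225, 1922.

\bibitem{Mar}
K.~Marton.
\newblock Bounding $\bar d$-distance by informational divergence: a method to prove measure concentration.
\newblock \emph{Ann. Probab.}, 24(2):857--866, 1996.

\bibitem{WZ}
Z.~Wang and X.~Zhao.
\newblock Quantitative convergence for sequential interacting diffusions via incremental relative entropy.
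\newblock arXiv:2602.01641, 2026.

\bibitem{WZ2}
Z.~Wang and X.~Zhao.
\newblock A logarithmic fluctuation hierarchy for sequential interacting diffusions.
\newblock arXiv:2607.22470, 2026.

\end{thebibliography}

\end{document}
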